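\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\inj}{inj}

\title{Pseudo-locality from the local entropy: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's pseudo-locality theorem for the Ricci flow, whose
hypothesis is a lower bound on the local entropy of the initial metric. The proof takes no
limit of Ricci flows. It uses no differential Harnack inequality and no non-collapsing,
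rigidity or $\epsilon$-regularity theorem. It is also effective: an entropy deficit
$\delta^2$ yields $t|Rm|\le C\delta$ and an injectivity radius of at least
$\frac13\sqrt{t\log(1/\delta)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Perelman~\cite{Pe} deduced from the monotonicity of his entropy that an almost Euclidean
region cannot quickly acquire large curvature under the Ricci flow, whatever the geometry
far away. Wang~\cite{WA,WB} studied the functionals $\bmu$ and $\bnu$ on domains and showed
that a lower bound on the local $\bmu$-functional is the only initial information needed.
His theorem unifies the pseudo-locality theorems of Perelman and of Tian--Wang~\cite{TW}.
It is the main result of~\cite{WB}, and the applications there are built on it.

Throughout, a Ricci flow $\{(M^m,g(t)),\,0\le t\le T\}$ is smooth, with $M$ connected,
$m\ge2$, and complete time slices. As in~\cite{WB}, its curvature is bounded on $M\times I$
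for each compact interval $I\subset(0,T)$.

\begin{theorem}[\textbf{Pseudo-locality}, Theorem 1.2 of~\cite{WB}]\label{thm:wang}
Given $\alpha\in(0,\frac1{100m})$, one can find $\delta=\delta(\alpha,m)>0$ such that the
following holds. Let $\{(M^m,g(t)),\,0\le t\le T\}$ be a Ricci flow and $x_0\in M$ a point with
\begin{equation}\label{eq:hyp}
 \bmu\big(B_{g(0)}(x_0,\delta^{-1}\sqrt t),\,g(0),\,t\big)\ge-\delta^2
 \quad\text{for all } t\in(0,T].
\end{equation}
If $t\in(0,T]$, $x\in B_{g(t)}(x_0,\alpha^{-1}\sqrt t)$ and $0<r<\alpha^{-1}\sqrt t$, then
\[
 t|Rm|(x,t)\le\alpha,\qquad |B_{g(t)}(x,r)|\ge(1-\alpha)\,\omega_mr^m,\qquad
 \inj(x,t)\ge\alpha^{-1}\sqrt t .
\]
The same is true if \eqref{eq:hyp} is replaced by
$\bnu\big(B_{g(0)}(x_0,\delta^{-1}\sqrt T),g(0),T\big)\ge-\delta^2$.
\end{theorem}

We know of four earlier proofs of this theorem or its variants.
Wang's proof uses a differential Harnack inequality for local entropy minimizers~\cite{WA},
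a non-collapsing estimate, Hamilton's compactness theorem and a rigidity theorem for the
limit. It obtains a rough curvature bound first and refines it in a second pass.
Chan--Ma--Zhang~\cite[Theorem 1.13]{CMZ} bound the pointed Nash entropy and then apply
Bamler's $\epsilon$-regularity theorem~\cite{Ba}, which extends that of Hein--Naber~\cite{HN}.
He--Yan~\cite{HY} avoid the Harnack inequality, on compact manifolds with a lower scalar
curvature bound, by means of the Nash entropy and a heat kernel upper bound.
Huang--Peng~\cite{HP} extend Wang's method to complete flows with no curvature bound at all;
we do not recover that extension. In each of these proofs, the step from entropy to
curvature is made by extracting a limit flow and identifying it with Euclidean space.

We replace that step by three integrations by parts. The resulting proof is short, and it
gives more than Theorem~\ref{thm:wang}.

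\begin{theorem}[\textbf{Effective pseudo-locality}]\label{thm:main}
There are positive constants $\delta_m$ and $C_m$, depending only on $m$, such that the
following holds. Let $\{(M^m,g(t)),\,0\le t\le T\}$ be a Ricci flow satisfying
\eqref{eq:hyp} with $0<\delta\le\delta_m$. If $t\in(0,T]$ and
$x\in B_{g(t)}\big(x_0,\frac{\sqrt t}{100\delta}\big)$, then
\begin{align}
 &t|Rm|(x,t)\le C_m\delta,\label{eq:main-curv}\\
 &\inj(x,t)\ge\tfrac13\sqrt{t\log(1/\delta)},\label{eq:main-inj}\\
 &|B_{g(t)}(x,r)|\ge(1-\sqrt\delta)\,\omega_mr^m
   \quad\text{for }0<r\le\tfrac13\sqrt{t\log(1/\delta)}.\label{eq:main-vol}
\end{align}
\end{theorem}

\begin{proof}[Outline proof of Theorem~\ref{thm:main}:]
There are three ingredients.

First, we cut off at the initial time only, and let the cutoff function evolve by the heat
equation. Paired with such a function, Perelman's entropy density obeys an exact
monotonicity formula, so its sign is never needed. Hence \eqref{eq:hyp} bounds the later
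entropy from below, and it also bounds the $L^2$-norm of the soliton tensor
$S=Rc+\nabla^2f-\frac g{2\tau}$ by $C\delta$.

Second, the Ricci identity expresses $R_{ijkl}\nabla_lf$ through $\nabla S$ and $\nabla Rc$.
Integrating $|R_{ijkl}\nabla_lf|^2e^{-f}$ by parts in two ways shows that $S$ controls the
whole curvature tensor when $\tau$ is small compared with the curvature scale. No volume
bound enters. We apply this at the maximum point of a weighted curvature and obtain
\eqref{eq:main-curv} in one pass.

Third, we push a Gaussian forward by the exponential map. A short geodesic loop makes the
Gaussian overlap itself, which lowers its entropy by a definite amount. This gives
\eqref{eq:main-inj}, and \eqref{eq:main-vol} follows by comparison.
\end{proof}

Several of these ideas have precedents. Perelman pairs his entropy density with a heat
solution in the proof of~\cite[Corollary 9.3]{Pe}. Wang~\cite{WA} and Huang--Peng~\cite{HP}
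do the same to prove their Harnack inequalities, and~\cite{HP} states the pairing as a
weighted monotonicity formula. Here the heat solution serves as the cutoff itself.
The weighted curvature and the continuity argument in time are adapted
from~\cite[Section 4]{WB}. Lemma~\ref{lem:shift} is a one-scale form of~\cite[Lemma 4.6]{HP}.
For weighted integral identities and curvature gaps on exact solitons, see
Cao--Wang--Zhang~\cite{CWZ} and Munteanu--Wang~\cite{MW}. Cheng~\cite{Ch} detects curvature
by expanding the entropy in powers of $\tau$. Counting preimages under the exponential map
goes back to Cheeger--Gromov--Taylor~\cite{CGT}.

\medskip
\noindent\textbf{List of important notations}
\begin{itemize}
\item $C$, $c$: positive constants depending only on $m$, which may change from line to line.
\item $\omega_m$: the volume of the unit ball of $\R^m$. \quad $F_+=\max\{F,0\}$.
\item $\square=\partial_t-\Delta$ and $\square^*=-\partial_t-\Delta+R$.
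\item $\W$, $\bmu$, $\bnu$: the entropy functionals. See \eqref{eq:W}.
\item $S$, $P$: the soliton tensor and the entropy density. See \eqref{eq:S} and \eqref{eq:P}.
\item $d$, $\rho$, $h$, $Q$: the distance to $x_0$, its modification, the weight, and the
weighted curvature. See \eqref{eq:weight}.
\end{itemize}

Section~\ref{sec:pre} lists the standard facts that we quote and sets up the weight.
Section~\ref{sec:mono} contains the first ingredient, and Section~\ref{sec:gap} the other
two. Both theorems are proved in Section~\ref{sec:pseudo}. Section~\ref{sec:further} raises
two questions.

\section{Preliminaries}\label{sec:pre}

Integrals are taken over $M$ with respect to the volume element $dv$ at the time in question,
unless stated otherwise. For a function $u\ge0$ and $\tau>0$, put
\begin{equation}\label{eq:W}
 \W(u,g,\tau)=\int\Big\{\tau\Big(\frac{|\nabla u|^2}{u}+Ru\Big)-u\log u-c_\tau u\Big\},
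 \qquad c_\tau=m+\frac m2\log(4\pi\tau).
\end{equation}
The quotient $|\nabla u|^2/u$ is set to $0$ where $u=0$. It is bounded if
$0\le u\in C_c^\infty(M)$. The number $\bmu(\Omega,g,\tau)$ is the infimum of
$\W(\varphi^2,g,\tau)$ over $0\le\varphi\in W^{1,2}_0(\Omega)$ with $\int\varphi^2=1$, and
$\bnu(\Omega,g,T)=\inf_{0<\tau\le T}\bmu(\Omega,g,\tau)$. Shrinking $\Omega$ cannot decrease
$\bmu$. Also $\W(a^{-m/2}u,ag,a\tau)=\W(u,g,\tau)$ for $a>0$, so \eqref{eq:hyp} is invariant
under parabolic rescaling.

For a non-smooth function $F$, the inequality $\square F\le b$ is meant in the barrier sense:
near each point, $F$ has a smooth minorant that agrees with $F$ at that point and satisfies
the inequality there. The reverse inequality is defined with majorants. The maximum principle
applies to such functions.

Besides the Rauch comparison theorem and Klingenberg's lemma~\cite{CE}, we quote only the
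following four facts.

\medskip\noindent
\textbf{(F1)} (\cite[Proposition 9.1]{Pe}) Let $\tau=\tau_0-t>0$, and let
$u=(4\pi\tau)^{-m/2}e^{-f}$ solve $\square^*u=0$. Put
\begin{align}
 S&=Rc+\nabla^2f-\frac g{2\tau},\label{eq:S}\\
 P&=\big\{\tau(2\Delta f-|\nabla f|^2+R)+f-m\big\}u
   =\tau\Big(\frac{|\nabla u|^2}u-2\Delta u+Ru\Big)-u\log u-c_\tau u.\label{eq:P}
\end{align}
Then the pointwise identity $\square^*P=-2\tau|S|^2u$ holds.

\medskip\noindent
\textbf{(F2)} (\cite[Lemma 8.3(a)]{Pe}; see also~\cite[Section 7]{ST}) If $Rc\le(m-1)K$ on
$B_{g(t)}(x_0,r_0)$ at time $t$, then outside this ball
$\square\, d_{g(t)}(\cdot,x_0)\ge-(m-1)(\frac23Kr_0+r_0^{-1})$ at that time.

\medskip\noindent
\textbf{(F3)} (\cite[Chapter 3]{To}) Along the Ricci flow,
\[
 \square|Rm|^2\le-2|\nabla Rm|^2+C|Rm|^3,\qquad
 \square|\nabla Rm|^2\le-2|\nabla^2Rm|^2+C|Rm||\nabla Rm|^2 .
\]

\noindent
\textbf{(F4)} Let $0<\epsilon<s<T$. By Shi's estimates~\cite{Sh}, every covariant derivative
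of $Rm$ is bounded on $M\times[\epsilon,s]$, so the usual linear theory is available there
(cf.~\cite[Chapters 24--26]{RF}). Bounded continuous data at $t=\epsilon$, respectively $t=s$,
determine a unique bounded solution of $\square\phi=0$, respectively $\square^*u=0$. The weak
and strong maximum principles hold. Data with bounded derivatives of all orders give solutions
with the same property. The mass $\int u$ is constant. The Lipschitz constant of $\phi$ does
not increase, because $\square|\nabla\phi|^2=-2|\nabla^2\phi|^2$. If $\phi(\cdot,\epsilon)$ has
compact support, then $\int|\phi|$ is bounded, and Duhamel's formula gives
\begin{equation}\label{eq:dual}
 \int\phi w\,\Big|_{t=s}-\int\phi w\,\Big|_{t=\epsilon}=-\int_\epsilon^s\!\!\int\phi\,\square^*w\;dt
\end{equation}
for every smooth $w$ such that $w$ and $\square^*w$ are bounded.

\medskip
From now on we assume \eqref{eq:hyp}, with $\delta$ smaller than a dimensional constant which
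will be decreased finitely many times. Write $d(x,t)=d_{g(t)}(x,x_0)$ and define
\begin{equation}\label{eq:weight}
 \rho=\sqrt{d^2+t}+6m\sqrt t,\qquad h=\sqrt t-8\delta\rho,\qquad
 Q(s)=\max_{M\times[0,s]}h_+^2|Rm|.
\end{equation}
The metrics are complete and vary smoothly, so $d$ is continuous and its sublevel sets in
$M\times[0,T]$ are compact. Hence $h_+$ has compact support, $Q$ is continuous, and $Q(0)=0$.
Under parabolic rescaling $h$ scales as a length and $Q$ is invariant. We have
$|\nabla\rho|\le1$ and $d\le\rho\le d+7m\sqrt t$. Thus $h\le\sqrt t$, and if
$56m\delta\le\frac14$, then
\begin{equation}\label{eq:core}
 h\ge\tfrac12\sqrt t\quad\text{and}\quad t|Rm|\le4Q(t)
 \qquad\text{wherever } d\le\frac{\sqrt t}{32\delta}.
\end{equation}

\begin{lemma}[\textbf{A supersolution}]\label{lem:rho}
If $Q(s)\le\frac14$, then $\square\rho\ge0$ on $M\times(0,s]$.
\end{lemma}

\begin{proof}
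By \eqref{eq:core}, $Rc\le(m-1)/t$ on $B_{g(t)}(x_0,\sqrt t)$. At a point other than $x_0$,
(F2) with $r_0=\min\{d,\sqrt t\}$ gives $\square d\ge-2m/r_0$. Since
$d/r_0\le\sqrt{d^2+t}/\sqrt t$, we get
\[
 \square\sqrt{d^2+t}\ \ge\ \frac{d\,\square d}{\sqrt{d^2+t}}-\frac{t}{(d^2+t)^{3/2}}
 \ \ge\ -\frac{2m+1}{\sqrt t}.
\]
The final bound also holds at $x_0$, where $d^2$ is smooth and $\square d^2=-2m$.
It remains to add $\square(6m\sqrt t)=3m/\sqrt t$.
\end{proof}

The curvature need not be bounded near $t=0$, so we move the hypothesis to a small positive time.

\begin{lemma}[\textbf{Shifting the initial time}]\label{lem:shift}
Let $\tau_0\in(0,T]$ and $B=B_{g(0)}(x_0,\frac34\delta^{-1}\sqrt{\tau_0})$. Then
$\bmu(B,g(\epsilon),\tau_0-\epsilon)\ge-2\delta^2$ for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
Fix $\tau'\in(\frac9{16}\tau_0,\tau_0)$. By \eqref{eq:hyp}, $\bmu(B,g(0),\tau')\ge-\delta^2$.
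Let $J=(dv_{g(\epsilon)}/dv_{g(0)})^{1/2}$, which tends to $1$ in $C^1(\overline B)$ as
$\epsilon\to0$. If $\varphi$ is a normalized test function for $g(\epsilon)$, then $J\varphi$
is one for $g(0)$. For small $\epsilon$ we have
$\tau'|\nabla(J\varphi)|^2_{g(0)}\le(\tau_0-\epsilon)J^2|\nabla\varphi|^2_{g(\epsilon)}+o(1)J^2\varphi^2$.
Hence, uniformly in $\varphi$,
\[
 -\delta^2\le\W(J^2\varphi^2,g(0),\tau')\le\W(\varphi^2,g(\epsilon),\tau_0-\epsilon)
 +(\tau_0-\tau')\sup_B|R_{g(0)}|+\frac m2\log\frac{\tau_0}{\tau'}+o(1).
\]
Choose first $\tau'$ close to $\tau_0$, and then $\epsilon$ small.
\end{proof}

\section{Monotonicity with a heat cutoff}\label{sec:mono}

The following proposition is our only use of the hypothesis \eqref{eq:hyp}. It gives at once
an upper bound for $S$ and a lower bound for the entropy at a later time.

\begin{proposition}[\textbf{Local entropy inequality}]\label{prop:mono}
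Let $0<s<\tau_0\le T$, $\tau=\tau_0-t$ and $Q(s)\le\frac14$. Let $p$ be a smooth probability
density on $(M,g(s))$ whose support lies in $\{h(\cdot,s)\ge0\}$ and has diameter $D$. Then
there is a bounded solution $u$ of $\square^*u=0$ on $M\times[\frac s2,s]$, positive for $t<s$,
such that $p\le u(\cdot,s)\le2p$ and
\begin{equation}\label{eq:mono}
 0\le\int_{s/2}^s\int_{\{h\ge0\}}\tau|S|^2u\;dt\ \le\
 \W(p,g(s),\tau_0-s)+34\delta^2+\frac{8\delta D}{\sqrt{\tau_0}}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The cutoff.}
Take $\epsilon\in(0,\frac s2)$ so small that Lemma~\ref{lem:shift} applies and the ball $B$ of
that lemma contains $\{d(\cdot,\epsilon)\le\frac12\delta^{-1}\sqrt{\tau_0}\}$. Let $\phi$ be
the bounded solution of
\[
 \square\phi=0\ \text{ on }M\times(\epsilon,s],\qquad
 \phi(\cdot,\epsilon)=\Big(1-\frac{2\delta\,d(\cdot,\epsilon)}{\sqrt{\tau_0}}\Big)_+^2 .
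\]
At $t=\epsilon$ we have $|\nabla\phi|^2\le16\delta^2\phi/\tau_0$. So $0\le\phi\le1$ and
$|\nabla\phi|\le4\delta/\sqrt{\tau_0}$ at all times. The function $1-4\delta\rho/\sqrt{\tau_0}$
lies below $\phi$ at $t=\epsilon$, is negative outside a compact set, and is a subsolution by
Lemma~\ref{lem:rho}. It therefore stays below $\phi$. Since $8\delta\rho\le\sqrt{\tau_0}$ where
$h\ge0$, we conclude that
\begin{equation}\label{eq:half}
 \phi\ge\tfrac12\quad\text{on }\{h\ge0\}.
\end{equation}
Let $\phi_{\min}$ and $\phi_{\max}$ be the extreme values of $\phi(\cdot,s)$ on the support of
$p$. The gradient bound and \eqref{eq:half} give
\begin{equation}\label{eq:osc}
 \log(\phi_{\max}/\phi_{\min})\le2(\phi_{\max}-\phi_{\min})\le8\delta D/\sqrt{\tau_0}.
\end{equation}

\textit{Step 2. The pairing.}
Let $u$ be the bounded solution of $\square^*u=0$ on $M\times[\epsilon,s]$ with
$u(\cdot,s)=p/\phi$. Then $p\le u(\cdot,s)\le2p$, and the mass $b=\int u$ satisfies
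$b\le1/\phi_{\min}\le2$. By \eqref{eq:dual}, $\int\phi u=1$ at $t=\epsilon$. We claim that
\begin{equation}\label{eq:pair}
 2\int_\epsilon^s\!\!\int\tau\phi|S|^2u\;dt\ \le\ \int\phi P\,\Big|_{t=s}-\int\phi P\,\Big|_{t=\epsilon},
\end{equation}
where $P(\cdot,s)$ is given by the last expression in \eqref{eq:P}.

For $\kappa>0$, let $u_\kappa$ be the bounded solution with terminal value $u(\cdot,s)+\kappa$.
It has a positive lower bound and bounded derivatives. So (F1) and \eqref{eq:dual} give
\eqref{eq:pair} for $u_\kappa$, with equality. By linearity, $u_\kappa\to u$ smoothly as
$\kappa\to0$. On the left side we use Fatou's lemma. The integral at $t=\epsilon$ converges
because $u>0$ on the compact support of $\phi$. At $t=s$, the term $|\nabla u|^2/(u+\kappa)$
increases to $|\nabla u|^2/u$, the other terms of \eqref{eq:P} converge uniformly, and $\phi$ is
integrable. This proves \eqref{eq:pair}.

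\textit{Step 3. The two ends.}
At $t=\epsilon$ and at $t=s$, the product $\phi u$ has compact support. Integrating the term
$\phi\Delta u$ by parts, we find
\[
 \int\phi P=\W(\phi u,g(t),\tau)-\tau\int\frac{|\nabla\phi|^2}{\phi}\,u+\int u\,\phi\log\phi .
\]
At $t=s$ we have $\phi u=p$, so this is at most $\W(p,g(s),\tau_0-s)+\log\phi_{\max}$.

At $t=\epsilon$, the function $\sqrt{\phi u}$ is a normalized test function in $B$, so the first
term is at least $-2\delta^2$. The second term is at least $-16\delta^2b\ge-32\delta^2$. The mean
of $\phi$ for the probability measure $b^{-1}u\,dv$ is $1/b$. By Jensen's inequality, the third
term is thus at least $-\log b\ge\log\phi_{\min}$.

Inserting these bounds in \eqref{eq:pair}, and using \eqref{eq:half} and \eqref{eq:osc}, we
obtain \eqref{eq:mono}.
\end{proof}

\section{Gap estimates}\label{sec:gap}

The two propositions of this section concern a single Riemannian manifold $(M^m,g)$. Together
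they take the place of the compactness and rigidity theorems in the earlier proofs.

\begin{proposition}[\textbf{The soliton tensor controls the curvature}]\label{prop:curv}
Let $\tau,Q\in(0,1]$ and $A\ge1$. Let $f$ be a smooth function such that the measure
$d\lambda=(4\pi\tau)^{-m/2}e^{-f}dv$ has mass at most $2$, and define $S$ by \eqref{eq:S}. Let
$\eta:M\to[0,1]$ be $A$-Lipschitz with compact support. Assume that
\[
 |Rm|+\eta^2|\nabla Rm|\le AQ\ \text{ on }\{\eta>0\},\qquad
 \sigma:=\Big(\int_{\{\eta>0\}}|S|^2d\lambda\Big)^{1/2}\le1 .
\]
Then
\begin{equation}\label{eq:curvgap}
 \int\eta^4|Rm|^2\,d\lambda\le C(m,A)\big(\sqrt\tau\,Q^2+Q\sigma\big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $A$. We write $f_i$ and $f_{ij}$ for covariant derivatives in an
orthonormal frame. We apply three times the formula
\begin{equation}\label{eq:ibp}
 \int X_if_i\,d\lambda=\int\nabla_iX_i\,d\lambda,
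\end{equation}
valid for compactly supported Lipschitz vector fields $X$.

\textit{Step 1. The size of $f$.}
With $X=\eta^4|\nabla f|^2\nabla f$, formula \eqref{eq:ibp} and Young's inequality give
\begin{align*}
 \int\eta^4|\nabla f|^4d\lambda
 &\le C\int\big(\eta^3|\nabla f|^3+\eta^4|\nabla f|^2|\nabla^2f|\big)\,d\lambda\\
 &\le\frac12\int\eta^4|\nabla f|^4d\lambda+C\int\big(1+\eta^4|\nabla^2f|^2\big)\,d\lambda .
\end{align*}
Since $|\nabla^2f|\le|S|+C/\tau$ where $\eta>0$, we obtain
\begin{equation}\label{eq:f}
 \int\eta^4\big(|\nabla^2f|^2+|\nabla f|^4\big)\,d\lambda\le\frac C{\tau^2},\qquad
 \int\eta^2|\nabla f|^2d\lambda\le\frac C\tau,\qquad
 \int\eta|\nabla f|\,d\lambda\le\frac C{\sqrt\tau},
\end{equation}
the last two by H\"older's inequality.

\textit{Step 2. A lower bound.}
Put $Z_{ijk}=R_{ijkl}f_l$ and $I=\int\eta^4|Z|^2d\lambda$. For $X_l=\eta^4Z_{ijk}R_{ijkl}$ we
have $X_lf_l=\eta^4|Z|^2$ and
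\[
 \nabla_lX_l\ge\eta^4R_{ijkl}R_{ijkq}f_{lq}-CQ^2\eta^2|\nabla f| .
\]
Substitute $f_{lq}=\frac1{2\tau}g_{lq}+S_{lq}-R_{lq}$. The last two summands contribute at most
$CQ^2(\sigma+1)$ in absolute value to the integral. So \eqref{eq:ibp} and \eqref{eq:f} give
\begin{equation}\label{eq:lower}
 I\ge\frac1{2\tau}\int\eta^4|Rm|^2d\lambda-\frac{CQ^2}{\sqrt\tau}.
\end{equation}

\textit{Step 3. An upper bound.}
The Ricci identity reads $Z_{ijk}=\nabla_if_{jk}-\nabla_jf_{ik}$. As $Z$ is skew in $i,j$ and $g$
is parallel,
\[
 |Z|^2=2Z_{ijk}\nabla_iS_{jk}-2Z_{ijk}\nabla_iR_{jk}.
\]
The second term contributes at most $CQ^2\int\eta^2|\nabla f|\,d\lambda\le CQ^2/\sqrt\tau$ to $I$.
For the first term, use \eqref{eq:ibp} with $X_i=\eta^4Z_{ijk}S_{jk}$, and then the
Cauchy--Schwarz inequality and \eqref{eq:f}:
\begin{align*}
 \int\eta^4Z_{ijk}\nabla_iS_{jk}\,d\lambda
 &=\int S_{jk}\big(\eta^4Z_{ijk}f_i-\nabla_i(\eta^4Z_{ijk})\big)\,d\lambda\\
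 &\le CQ\int|S|\,\eta^2\big(|\nabla f|^2+|\nabla f|+|\nabla^2f|\big)\,d\lambda
 \le\frac{CQ\sigma}\tau .
\end{align*}
Thus $I\le CQ^2/\sqrt\tau+CQ\sigma/\tau$. Combining this with \eqref{eq:lower} and multiplying by
$2\tau$ gives \eqref{eq:curvgap}.
\end{proof}

\begin{proposition}[\textbf{A short loop lowers the entropy}]\label{prop:loop}
Let $\Lambda\ge10$, and let $E$ be a smooth map from the ball $B(0,\Lambda)\subset(\R^m,g_0)$ to
$M$, where $g_0$ is the Euclidean metric. Assume that
\[
 (1-\Lambda^{-2})g_0\le E^*g\le(1+\Lambda^{-2})g_0,\qquad |R\circ E|\le\Lambda^{-2}.
\]
Then there is a smooth probability density $p$, compactly supported in the image of $E$, with
$\W(p,g,1)\le C\Lambda^{-2}$. If moreover $E(\xi_0)=E(0)$ for some $\xi_0$ with
$0<|\xi_0|\le\Lambda/2$, then
\begin{equation}\label{eq:loop}
 \W(p,g,1)\le C\Lambda^{-2}-c\,e^{-(|\xi_0|+2)^2/4}.
\end{equation}
\end{proposition}

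\begin{proof}
Let $\chi\in C_c^\infty(B(0,\Lambda))$ satisfy $0\le\chi\le1$, $|\nabla\chi|\le2$, and $\chi=1$ on
$B(0,\Lambda-1)$. Let $\gamma$ be the positive multiple of $\chi(\xi)e^{-|\xi|^2/8}$ with
$\int\gamma^2d\xi=1$. The Gaussian $(4\pi)^{-m/2}e^{-|\xi|^2/4}$ has $\W(\cdot,g_0,1)=0$, and its
tail is exponentially small. Hence
\begin{equation}\label{eq:gauss}
 \W(\gamma^2,g_0,1)\le C\Lambda^{-2},\qquad
 \int\big(|\nabla\gamma|^2+\gamma^2|\log\gamma^2|\big)\,d\xi\le C .
\end{equation}
Since $E$ is a local diffeomorphism, the formula
\[
 p(z)=a\sum_{E(\xi)=z}\gamma(\xi)^2
\]
defines a smooth function with compact support. It is a probability density for a suitable
constant $a=1+O(\Lambda^{-2})$. The Cauchy--Schwarz inequality gives
$|\nabla p|^2/p\le4a\sum|\nabla\gamma|^2_{E^*g}$, with the sum over the same preimages. Where
$\gamma>0$ we may write $p\circ E=a\gamma^2N$ with $N\ge1$. Pulling the integrals in \eqref{eq:W}
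back by $E$ and using \eqref{eq:gauss}, we get
\begin{align*}
 \W(p,g,1)&\le a\int\big\{4|\nabla\gamma|^2_{E^*g}-\gamma^2\log(a\gamma^2N)\big\}\,dv_{E^*g}
   -c_1+\Lambda^{-2}\\
 &\le C\Lambda^{-2}-c\int\gamma^2\log N\,d\xi ,
\end{align*}
where $c_1$ is $c_\tau$ at $\tau=1$. This proves the first assertion.

Now suppose $E(\xi_0)=E(0)$, and let $|\xi|<1$. Lift the path $r\mapsto E(r\xi)$, $0\le r\le1$, to
a path starting at $\xi_0$. Any partial lift has Euclidean length less than $2$, so the whole lift
exists. It ends at a point $\xi'$ with $E(\xi')=E(\xi)$ and $|\xi'|\le|\xi_0|+2<\Lambda-1$. Two
lifts that meet at some parameter coincide, so $\xi'\ne\xi$. Therefore
\[
 N(\xi)\ge1+\gamma(\xi')^2/\gamma(\xi)^2\ge1+e^{-(|\xi_0|+2)^2/4}\quad\text{on }B(0,1).
\]
Since $\int_{B(0,1)}\gamma^2d\xi\ge c$, inequality \eqref{eq:loop} follows.
\end{proof}

\section{The pseudo-locality theorem}\label{sec:pseudo}

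We first bound the weighted curvature $Q$ of \eqref{eq:weight}. The injectivity radius and the
volume are estimated afterwards.

\begin{proposition}[\textbf{Curvature estimate}]\label{prop:Q}
There is a dimensional constant $C_0$ such that $Q(T)\le C_0\delta$ whenever $\delta$ is smaller
than a dimensional constant.
\end{proposition}

\begin{proof}
The function $Q$ is continuous with $Q(0)=0$, and we may require $C_0\delta<\frac14$. So it is
enough to show that $0<Q(s)\le\frac14$ implies $Q(s)\le C_0\delta$, for $s<T$. After decreasing $s$,
we may assume that the maximum $Q:=Q(s)$ is attained at a point $(y,s)$. Rescale so that $h(y,s)=1$.
Then $s\ge1$ and
\[
 |Rm|(y,s)=Q,\qquad |Rm|\le4Q\le1\ \text{ on }\{h\ge\tfrac12,\ t\le s\}.
\]

\textit{Step 1. A derivative estimate.}
Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on
$[1,\infty)$. On $M\times[s-\frac12,s]$ put $\eta=\zeta(h)\,\zeta(1+t-s)$. This function has compact
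support, vanishes at $t=s-\frac12$, and equals $1$ at $(y,s)$. Where $\eta>0$ we have $|Rm|\le4Q$.
Lemma~\ref{lem:rho} gives $\square h\le\frac1{2\sqrt t}\le1$, and also $|\nabla h|\le1$. Hence
$|\nabla\eta|\le C$ and $\square\eta\le C$.

We now follow the Bernstein argument of Shi~\cite{Sh}. At a point where $\eta>0$, the computation is
made with the smooth minorant of $\eta$ that comes from the barrier for $\rho$. Where $\eta=0$, the
zero function is a barrier. By (F3) and Young's inequality, for $k=2,4$,
\begin{align}
 \square(\eta^k|Rm|^2)
 &\le-2\eta^k|\nabla Rm|^2+C\eta^{k-1}\big(|Rm|^2+|Rm||\nabla Rm|\big)\notag\\
 &\le-\eta^k|\nabla Rm|^2+CQ^2,\label{eq:bern}\\
 \square(\eta^4|\nabla Rm|^2)
 &\le-2\eta^4|\nabla^2Rm|^2+C\eta^3\big(|\nabla Rm|^2+|\nabla Rm||\nabla^2Rm|\big)\notag\\
 &\le C_1\eta^2|\nabla Rm|^2.\notag
\end{align}
The maximum principle, applied to $\eta^4|\nabla Rm|^2+C_1\eta^2|Rm|^2$, yields
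\begin{equation}\label{eq:shi}
 \eta^2|\nabla Rm|\le CQ .
\end{equation}

\textit{Step 2. A conjugate heat solution concentrated at $(y,s)$.}
Let $\Lambda=\delta^{-1}$. For small $\beta>0$, Proposition~\ref{prop:loop} applies to the metric
$\beta^{-1}g(s)$ and the map $\xi\mapsto\exp_y(\sqrt\beta\,\xi)$, where $\exp_y$ is taken for $g(s)$.
It gives a probability density $p$ on $(M,g(s))$, supported in $B_{g(s)}(y,\Lambda\sqrt\beta)$, with
$\W(p,g(s),\beta)\le C\delta^2$. Apply Proposition~\ref{prop:mono} to $p$ with $\tau_0=s+\beta$. If
$\beta$ is small enough, the resulting solution $u$ has mass at most $2$ and satisfies
\begin{equation}\label{eq:conc}
 \int_{s-1/2}^s\tau\,\sigma(t)^2\,dt\le C\delta^2,\qquad
 \int\eta^4|Rm|^2u\,\Big|_{t=s}\ge\frac{Q^2}2,
\end{equation}
where $\tau=s+\beta-t$ and $\sigma(t)^2=\int_{\{\eta>0\}}|S|^2u$. The second inequality holds because
$u(\cdot,s)\ge p$ and the continuous function $\eta^4|Rm|^2$ equals $Q^2$ at $(y,s)$.

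Let $t\in[s-\frac12,s)$, and let $F$ be the bounded heat solution that equals $\eta^4|Rm|^2$ at time
$t$. By \eqref{eq:bern} with $k=4$, we have $\eta^4|Rm|^2\le F+CQ^2(s-t)$ at time $s$. By
\eqref{eq:dual}, $\int Fu$ takes the same value at the times $t$ and $s$. Therefore
\begin{equation}\label{eq:persist}
 \int\eta^4|Rm|^2u\,\Big|_{t}\ge\frac{Q^2}2-C\tau Q^2 .
\end{equation}

\textit{Step 3. Conclusion.}
By \eqref{eq:shi}, Proposition~\ref{prop:curv} applies, with a dimensional constant $A$, at each
such time $t$ for which $\tau\le1$ and $\sigma(t)\le1$. Together with \eqref{eq:persist}, it gives
\[
 \tfrac12Q^2\le C_2\big(\sqrt\tau\,Q^2+Q\,\sigma(t)\big).
\]
Fix a dimensional constant $\theta\in(0,\frac14]$ with $C_2\sqrt{2\theta}\le\frac14$. We may assume
$\beta<\theta$. By \eqref{eq:conc}, there is a time $t$ with $\tau\in[\theta,2\theta]$ and
$\sigma(t)\le C\delta/\theta$, and this is at most $1$ for small $\delta$. At that time we obtain
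$Q\le4C_2\sigma(t)\le C_0\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Estimate \eqref{eq:main-curv} follows from Proposition~\ref{prop:Q} and \eqref{eq:core}. For the
other two estimates, rescale so that the time in question is $2$. Thus $T\ge2$ and
$d(x,2)<\frac{\sqrt2}{100\delta}$.

\textit{Step 1. The metrics $g(1)$ and $g(2)$ are close on $U=B_{g(2)}(x_0,\frac1{50\delta})$.}
Let $t_1\in[1,2]$ be the smallest time such that $d\le\frac1{32\delta}$ on $U\times[t_1,2]$. By
\eqref{eq:core} and the Ricci flow equation,
\begin{equation}\label{eq:close}
 h\ge0,\qquad|Rm|\le C\delta,\qquad e^{-C\delta}g(2)\le g(t)\le e^{C\delta}g(2)
 \qquad\text{on }U\times[t_1,2].
\end{equation}
Each point of $U$ is joined to $x_0$ by a minimal $g(2)$-geodesic inside $U$. So
$d(\cdot,t_1)\le\frac{e^{C\delta}}{50\delta}<\frac1{40\delta}$ on $U$. By continuity, $t_1=1$.

\textit{Step 2. The injectivity radius.}
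Let $\Lambda=\delta^{-1/5}$, so that $B_{g(2)}(x,\Lambda)\subset U$. Let $E$ be the exponential map
of $g(2)$ at $x$, restricted to $B(0,\Lambda)$. By \eqref{eq:close} and the Rauch comparison theorem,
\begin{equation}\label{eq:rauch}
 (1-C\delta|\xi|^2)\,g_0\le E^*g(2)\le(1+C\delta|\xi|^2)\,g_0
 \quad\text{at each }\xi\in B(0,\Lambda).
\end{equation}
For small $\delta$ we have $C\delta\Lambda^2\le\Lambda^{-2}$. So by \eqref{eq:close} and
\eqref{eq:rauch}, Proposition~\ref{prop:loop} applies to $E$ and the metric $g(1)$. The support of
the resulting density $p$ lies in $U$ and has $g(1)$-diameter at most $4\Lambda$.
Proposition~\ref{prop:mono}, with $s=1$ and $\tau_0=2$, then gives
\[
 \W(p,g(1),1)\ge-34\delta^2-32\delta\Lambda\ge-\Lambda^{-2}.
\]
Let $\iota=\inj(x,2)$, and suppose first that $\iota\le\Lambda/4$. By \eqref{eq:rauch}, no point
conjugate to $x$ occurs before distance $\Lambda$. Klingenberg's lemma~\cite[Lemma 5.6]{CE} thus
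provides a geodesic loop at $x$ of length $2\iota$. In other words, $E(\xi_0)=E(0)$ for some $\xi_0$
with $|\xi_0|=2\iota$. Now \eqref{eq:loop} gives $e^{-(\iota+1)^2}\le C\Lambda^{-2}$, that is,
\[
 (\iota+1)^2\ge\tfrac25\log(1/\delta)-C .
\]
For small $\delta$, it follows that $\iota\ge\frac12\sqrt{\log(1/\delta)}$. The same bound is clear if
$\iota>\Lambda/4$. Since $\frac12>\frac{\sqrt2}3$, this proves \eqref{eq:main-inj}.

\textit{Step 3. The volume.}
If $r\le\frac13\sqrt{2\log(1/\delta)}$, then $E$ maps $B(0,r)$ diffeomorphically onto $B_{g(2)}(x,r)$.
By \eqref{eq:rauch}, this ball has volume at least
$(1-C\delta r^2)\,\omega_mr^m\ge(1-\sqrt\delta)\,\omega_mr^m$. This is \eqref{eq:main-vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wang}]
Take $\delta=\min\{\delta_m,\ \alpha/C_m,\ e^{-9/\alpha^2}\}$. Then
\[
 C_m\delta\le\alpha,\qquad \sqrt\delta\le\alpha,\qquad 100\delta\le\alpha,\qquad
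 \tfrac13\sqrt{\log(1/\delta)}\ge\alpha^{-1},
\]
so Theorem~\ref{thm:main} gives all three estimates. The condition on $\bnu$ implies \eqref{eq:hyp},
because $B_{g(0)}(x_0,\delta^{-1}\sqrt t)\subset B_{g(0)}(x_0,\delta^{-1}\sqrt T)$ for $t\le T$.
\end{proof}

\section{Further Questions}\label{sec:further}

The standing curvature assumption was used only through (F4). In view of~\cite{HP}, it is natural to
ask whether it can be dropped without losing the rates.

\begin{question}
Does Theorem~\ref{thm:main} hold for every smooth complete Ricci flow?
\end{question}

We have made no attempt to optimize the constants. Round spheres and flat cylinders suggest that the
orders $\delta$ in \eqref{eq:main-curv} and $\sqrt{\log(1/\delta)}$ in \eqref{eq:main-inj} cannot be
improved, but we have not proved this.

\begin{question}
What are the sharp constants in \eqref{eq:main-curv} and \eqref{eq:main-inj} as $\delta\to0$?
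\end{question}

\end{document}
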